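\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\re}{\mathbb R}

\begin{document}
\title[Isoparametric solutions by shooting]{Isoparametric hypersurfaces and
Yamabe type equations: an elementary proof of multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Henry and J. Petean used global bifurcation theory to count positive
solutions of the subcritical equation $-\Delta u+\lambda u=\lambda u^q$ on the
round sphere which are constant along an isoparametric hypersurface. We give a
short proof of their theorem by shooting from one focal submanifold. Once the
problem is reduced to an ordinary differential equation, the tools are Rolle's
theorem, Gronwall's inequality and one identity of Pohozaev type. The proof
also works in a larger range of exponents.
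\end{abstract}
\maketitle

\section{Introduction}

Every conformal class on a closed manifold of dimension $d\geq3$ contains a
metric of constant scalar curvature, by the work of H. Yamabe \cite{Yamabe},
N. Trudinger \cite{Trudinger}, T. Aubin \cite{Aubin} and R. Schoen
\cite{Schoen}. When that curvature is positive the class may contain many such
metrics, as O. Kobayashi \cite{Kobayashi} and R. Schoen \cite{Schoen2} showed
for the product of a sphere with a long circle. Put $p_d=2d/(d-2)$ and
$a_d=4(d-1)/(d-2)$. On a product of round spheres $S^n\times S^k$, $n,k\geq 2$,
with scalar curvature ${\bf s}$, the Yamabe equation for a conformal factor
defined on $S^n$ takes the form
\begin{equation}\label{PDE}
-\Delta u+\lambda u=\lambda u^q,\qquad u>0\ \hbox{ on }S^n,
\end{equation}
with $\lambda={\bf s}/a_{n+k}$ and $q=p_{n+k}-1$. We consider (\ref{PDE}) for
$n\geq2$, $\lambda>0$ and $q>1$. It is called subcritical if $q<p_n-1$, where
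$p_2=\infty$. In that case M.-F. Bidaut-V\'eron and L. V\'eron \cite{Veron}
proved that $u\equiv1$ is the only solution for $\lambda\leq n/(q-1)$. Radial
solutions for larger $\lambda$ were constructed by Q. Jin, Y. Y. Li and H. Xu
\cite{Jin} and by J. Petean \cite{Petean}.

Non-radial solutions come from isoparametric hypersurfaces. A function $f$ is
{\it isoparametric} if $\|\nabla f\|^2$ and $\Delta f$ are functions of $f$, and
its regular level sets are then called {\it isoparametric hypersurfaces}. In the
sphere they have constant principal curvatures, and the number $l$ of distinct
ones is the {\it degree} of the hypersurface. Let
$$\lambda_i=\frac{il(n+il-1)}{q-1}.$$
Our purpose is to give a simple proof of the following result of G. Henry and
J. Petean \cite[Theorem 1.1]{HP}.

\begin{Theorem}\label{main}
Let $S\subset S^n$ be an isoparametric hypersurface of degree $l$, let
$1<q<p_n-1$ and let $i$ be a positive integer. If $\lambda>\lambda_i$, in
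particular if $\lambda\in(\lambda_i,\lambda_{i+1}]$, then (\ref{PDE}) has at
least $i$ non-constant smooth positive solutions which are constant along $S$.
\end{Theorem}

The proof in \cite{HP} follows the treatment of the radial case in \cite{Jin}.
It determines the invariant eigenfunctions of the Laplacian and their zeros, and
applies the bifurcation theorems of Krasnoselski, Crandall--Rabinowitz and
Rabinowitz. The branches are then controlled by the uniqueness theorem of
\cite{Veron} and by a priori estimates from \cite{Jin}. A. Betancourt de la
Parra, J. Julio-Batalla and J. Petean \cite{BJP} extended the bifurcation
argument to other manifolds and to some supercritical exponents.

We use none of these ingredients. We fix $\lambda$, solve the reduced equation
with value $a\in(0,1)$ on one focal submanifold, and show that
\begin{center}
{\it the infimum of the values of $a$ for which the solution has at least\\
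$j$ critical points is the initial value of a solution on the whole sphere.}
\end{center}
This solution has exactly $j-1$ critical points, so $j=1,\dots,i$ give different
solutions. The only result on spheres that we quote is H. F. M\"unzner's
description of isoparametric hypersurfaces, which serves to write down the
reduced equation. In particular, the a priori estimate is proved in full. Unlike
bifurcation theory, the method does not show that the solutions form connected
branches as $\lambda$ varies.

The closest earlier argument is that of Petean \cite{Petean}, who counts the
extrema of radial solutions as the initial value changes. He stops at the
equator and reflects, and adds one monotone solution found by minimization. For
a general $S$ there is no reflection, and one has to reach the second singular
point of the equation. This has been handled by shooting from both ends and
intersecting two plane curves, by J. C. Fern\'andez and J. Petean \cite{FP} for
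nodal solutions and by Henry and Petean \cite{HP2} for the Allen--Cahn equation.
Here Lemma \ref{bound} makes the second shooting unnecessary. Shooting from
$a\in(0,1)$, with the nonlinearity extended by zero, is used by A. Boscaggin,
F. Colasuonno and B. Noris \cite{BCN} for Neumann problems in a ball, where the
far endpoint is regular. The use of Pohozaev's identity \cite{Pohozaev} in
shooting arguments goes back to A. Castro and A. Kurepa \cite{CK}; see also
\cite{BCN2}. Y. Li, Q. Niu and W. Zhou \cite{LNZ} obtain monotone solutions of
an exponential equation on the sphere from a boundary point of a set of initial
values.

Since our solutions start below $1$, the exponent matters at only one of the two
focal submanifolds, and we may choose which. The same proof therefore gives:

\begin{Theorem}\label{super}
Let $m$ be the smallest multiplicity of a principal curvature of $S$. The
conclusion of Theorem \ref{main} holds for every $q>1$ with $(m-1)q<m+3$. In
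particular it holds for all $q>1$ if $m=1$.
\end{Theorem}

On the sphere, \cite[Theorem 1.3]{BJP} requires this inequality for the largest
multiplicity.

\section{Isoparametric functions and the reduced equation}

We recall what we need from M\"unzner \cite{Munzner,Munzner2}. The
multiplicities of the principal curvatures of $S$ take two values $m_1,m_2$,
possibly equal, with $l(m_1+m_2)=2(n-1)$. Moreover $S$ is a regular level set of
$f=F|_{S^n}$, where $F$ is a homogeneous polynomial of degree $l$ on $\re^{n+1}$
such that
$$\|\nabla F\|^2=l^2\|x\|^{2l-2},\qquad
\Delta F=\tfrac12(m_2-m_1)\,l^2\|x\|^{l-2}.$$
Changing the sign of $F$ if necessary, we assume $m_1\leq m_2$. Separating the
radial derivatives gives $\|\nabla f\|^2=l^2(1-f^2)$ and
$\Delta f=\frac12(m_2-m_1)l^2-l(n+l-1)f$. Set
$$\rho=\frac{1+f}2,\qquad \alpha=\frac{m_2+1}2,\qquad \beta=\frac{m_1+1}2 .$$
Then $\alpha,\beta\geq1$, $\alpha+\beta-1=(n-1)/l$, and
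$$\|\nabla\rho\|^2=l^2\rho(1-\rho),\qquad
\Delta\rho=l^2\big(\alpha(1-\rho)-\beta\rho\big).$$
By the first identity, $\rho$ maps $S^n$ onto $[0,1]$. All that we will assume
about $q>1$ is
\begin{equation}\label{sub}
\beta(q-1)<q+1 .
\end{equation}
This is the hypothesis of Theorem \ref{super}. It also holds in Theorem
\ref{main}, where $n(q-1)<2(q+1)$, because $2\beta=m_1+1\leq n$.

Let $\mu=\lambda/l^2$, and let $h(s)=\mu(s^q-s)$ for $s\geq0$ and $h(s)=0$ for
$s\leq0$. By the chain rule, $u=\varphi\circ\rho$ is a smooth solution of
(\ref{PDE}), constant along $S$, whenever $\varphi$ is a smooth positive
solution on $[0,1]$ of
\begin{equation}\label{ODE}
t(1-t)\varphi''+\big(\alpha(1-t)-\beta t\big)\varphi'+h(\varphi)=0 .
\end{equation}
With $w=t^{\alpha-1}(1-t)^{\beta-1}$ and $W=t^\alpha(1-t)^\beta$, this equation
reads
$$(W\varphi')'=-w\,h(\varphi).$$

\begin{Lemma}\label{IVP}
For every $a\in\re$ equation (\ref{ODE}) has a unique solution
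$\varphi_a\in C^1[0,1)\cap C^2(0,1)$ with $\varphi_a(0)=a$. For each $b<1$ the
map $a\mapsto\varphi_a$ is Lipschitz from $[0,1]$ to $C^1[0,b]$, and $\varphi_a$
is smooth on $[0,b]$ if it is positive there.
\end{Lemma}

\begin{proof}
Since $W(0)=0$, the equation is equivalent to $\varphi'=-A(h(\varphi))$, where
$$A\psi(t)=\frac1{W(t)}\int_0^tw\psi
=(1-t)^{-\beta}\int_0^1s^{\alpha-1}(1-ts)^{\beta-1}\psi(ts)\,ds .$$
The last expression shows that $A$ preserves each space $C^r[0,b]$ and that
$|A\psi(t)|\leq C_b\max_{[0,t]}|\psi|$ for $t\leq b$. As $h$ is locally
Lipschitz, Picard iteration gives a unique local solution. From $h\geq-\mu$ we
get $\varphi'\leq\mu C_b$, so $\varphi\leq a+\mu C_b$ for $t\leq b$. On a
half-line bounded above, $h$ is bounded and Lipschitz. Hence the solution exists
up to $b$, and Gronwall's inequality gives the Lipschitz dependence on $a$.
Finally, if $\varphi$ is positive and $C^r$ then $\varphi'=-A(h(\varphi))$ is
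$C^r$.
\end{proof}

Note that $\varphi_0\equiv0$ and $\varphi_1\equiv1$. By a {\it critical point}
we will always mean a zero of the derivative in the open interval $(0,1)$.

\begin{Lemma}\label{crit}
If $a\in(0,1)$ and $\tau$ is a critical point of $\varphi_a$, then
$\varphi_a''(\tau)\neq0$ and $\varphi_a>0$ on $[0,\tau]$.
\end{Lemma}

\begin{proof}
If $h(\varphi_a(\tau))=0$ then $\varphi_a$ is constant, by uniqueness at the
regular point $\tau$. This is impossible because $h(a)\neq0$. So
$\varphi_a''(\tau)\neq0$ and $\varphi_a(\tau)>0$. The minimum of $\varphi_a$ on
$[0,\tau]$ is attained at $0$ or at a critical point, so it is positive as well.
\end{proof}

\begin{Lemma}\label{end}
If $a\in(0,1)$, $\varphi_a\geq0$ and $\varphi_a'$ is bounded on $[0,1)$, then
$\varphi_a$ extends to a smooth positive solution on $[0,1]$.
\end{Lemma}

\begin{proof}
A zero of $\varphi_a$ in $[0,1)$ would be a critical point, which Lemma
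\ref{crit} excludes. The function $\varphi_a$ extends continuously to $t=1$,
and $W\varphi_a'$ tends to $0$ there. Thus $\psi(t)=\varphi_a(1-t)$ satisfies
$\psi'=-A(h(\psi))$ with $\alpha$ and $\beta$ exchanged, and Lemma \ref{IVP}
applies to it. Uniqueness gives $\psi(0)\neq0$. So $\psi$ is positive, and hence
smooth, up to $t=0$.
\end{proof}

\section{Zeros of solutions of the linearized equation}

The linearization of (\ref{ODE}) at $\varphi\equiv1$ is the hypergeometric
equation
\begin{equation}\label{lin}
t(1-t)y''+\big(\alpha(1-t)-\beta t\big)y'+\Lambda y=0 .
\end{equation}
We count zeros by means of the classical fact that differentiation shifts its
parameters (compare \cite[\S4.21]{Szego}).

\begin{Lemma}\label{zeros}
Let $\alpha,\beta\geq1$ be arbitrary, let $i\geq0$ be an integer and let
$\Lambda>i(i+\alpha+\beta-1)$. A smooth solution $y$ of (\ref{lin}) on $[0,1)$
with $y(0)\neq0$ has at least $i+1$ zeros in $(0,1)$.
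\end{Lemma}

\begin{proof}
We argue by induction on $i$. The derivative $y'$ solves (\ref{lin}) with
parameters $(\alpha+1,\beta+1,\Lambda-\alpha-\beta)$. Also
$y'(0)=-\Lambda y(0)/\alpha\neq0$ and
$\Lambda-\alpha-\beta>(i-1)(i+\alpha+\beta)$. So $y'$ has at least $i$ zeros in
$(0,1)$: by the inductive hypothesis if $i\geq1$, and trivially if $i=0$.

Thus $Wy'$ vanishes at points $0=\tau_0<\dots<\tau_i<1$. Since
$(Wy')'=-\Lambda wy$, Rolle's theorem gives a zero of $y$ between any two
consecutive ones. There is one more in $(\tau_i,1)$. Otherwise we may assume
$y>0$ there, and then $Wy'$ decreases strictly from the value $0$. So near $t=1$
we have $y'\leq-c/W\leq-c/(1-t)$ for some $c>0$, and $y\to-\infty$, a
contradiction.
\end{proof}

\begin{Proposition}\label{near1}
If $\lambda>\lambda_i$ and $a<1$ is close enough to $1$, then $\varphi_a$ has at
least $i$ critical points.
\end{Proposition}

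\begin{proof}
Let $\Lambda=h'(1)=\lambda(q-1)/l^2$. The condition $\lambda>\lambda_i$ says
exactly that $\Lambda>i(i+\alpha+\beta-1)$. As in Lemma \ref{IVP}, the problem
$y'=-\Lambda Ay$, $y(0)=1$ has a smooth solution on $[0,1)$, which solves
(\ref{lin}). By Lemma \ref{zeros} it has at least $i+1$ zeros in some interval
$(0,b)$, $b<1$, and they are simple by uniqueness.

On $[0,b]$ we have $\varphi_a-1=O(1-a)$, so $z=\varphi_a-1-(a-1)y$ satisfies
$z(0)=0$ and $z'=-\Lambda Az+O((1-a)^2)$. By Gronwall's inequality,
$(\varphi_a-1)/(a-1)\to y$ uniformly on $[0,b]$ as $a\to1$. Hence $\varphi_a-1$
has at least $i+1$ zeros for $a$ near $1$, and Rolle's theorem finishes the
proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{super}}

Let $a\in(0,1)$ and $\varphi=\varphi_a$. Let $\tau$ be a critical point of
$\varphi$, and let $\sigma<\tau$ be either $0$ or another critical point. The
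constants below depend only on $\alpha,\beta,\mu,q$, and not on $a,\sigma,\tau$.
For $t\in[\sigma,\tau]$,
$$W(t)\varphi'(t)=-\int_\sigma^tw\,h(\varphi)=\int_t^\tau w\,h(\varphi).$$
Thus $\int_\sigma^\tau w\,h(\varphi)=0$, and since $\varphi$ is positive on
$[0,\tau]$,
\begin{equation}\label{one}
\varphi\hbox{ takes the value $1$ in }(\sigma,\tau).
\end{equation}
Let $K=2^{\alpha+\beta}$. We have $\int_0^tw\leq t^\alpha\leq KW(t)$ for
$t\leq1/2$, and $\int_t^1w\leq(1-t)^\beta\leq KW(t)$ for $t\geq1/2$. Using the
corresponding formula for $W\varphi'$ in each case we obtain
\begin{equation}\label{grad}
\max_{[\sigma,\tau]}|\varphi'|\leq K\max_{[\sigma,\tau]}|h(\varphi)| .
\end{equation}

The next lemma is the only place where (\ref{sub}) is used.

\begin{Lemma}\label{bound}
There is a constant $C_0$ such that $\varphi\leq C_0$ and $|\varphi'|\leq C_0$
on $[0,\tau]$.
\end{Lemma}

\begin{proof}
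Let $H(s)=\int_1^sh\geq0$, $\kappa=(\beta-1)/2$ and
$$P=W\Big(\tfrac12t(1-t)\varphi'^2+H(\varphi)-\kappa\varphi\varphi'\Big).$$
Differentiating and using (\ref{ODE}) we find
$$P'=wR-\tfrac12(\alpha+\beta-2)(1-t)W\varphi'^2,\qquad
R=\big(\alpha(1-t)-\beta t\big)H(\varphi)+\kappa\varphi h(\varphi).$$
So $P'\leq wR$. Since $P(0)=0$ and $P(\tau)=W(\tau)H(\varphi(\tau))\geq0$, it
follows that $\int_0^\tau wR\geq0$. Now
$$R=\mu\Big(\frac{\alpha(1-t)-\beta t}{q+1}+\kappa\Big)\varphi^{q+1}
+O(1+\varphi^2),$$
and by (\ref{sub}) the coefficient of $\varphi^{q+1}$ is negative at $t=1$.
Hence there are constants $b\in[1/2,1)$ and $\varepsilon,C_1>0$ such that
$R\leq C_1-\varepsilon\varphi^{q+1}$ for $b\leq t\leq\tau$. By Lemma \ref{IVP},
$\varphi\leq M_0$ on $[0,b]$ for a constant $M_0\geq1$. So the bound for $R$
holds on all of $[0,\tau]$ after enlarging $C_1$. As $w\leq1$, we conclude that
$$\int_0^\tau w\,\varphi^{q+1}\leq C_1/\varepsilon .$$

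Let $M=\max_{[0,\tau]}\varphi$. By (\ref{one}) and (\ref{grad}) with $\sigma=0$,
we have $M\geq1$ and $|\varphi'|\leq K\mu M^q$ on $[0,\tau]$, so it is enough to
bound $M$. Suppose $M>2M_0$. Then $\varphi$ rises from $M/2$ to $M$ after time
$b$, so $\varphi\geq M/2$ on an interval $I\subset[b,\tau]$ of length
$|I|\geq M^{1-q}/(2K\mu)$. Since $I\subset[1/2,1]$, we have
$\int_Iw\geq2^{1-\alpha}|I|^\beta/\beta$. Therefore, for a constant $c>0$,
$$C_1/\varepsilon\geq\int_Iw\,\varphi^{q+1}\geq c\,M^{\,q+1-\beta(q-1)}.$$
The exponent is positive by (\ref{sub}), so $M$ is bounded.
\end{proof}

\begin{Lemma}\label{gap}
There is a constant $\delta>0$ such that $\tau-\sigma\geq\delta$.
\end{Lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $h$ on $[0,C_0]$. By (\ref{grad}) and
(\ref{one}), taking maxima over $[\sigma,\tau]$,
$$\max|\varphi'|\leq KL\max|\varphi-1|\leq KL(\tau-\sigma)\max|\varphi'| .$$
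By Lemma \ref{crit}, $\max|\varphi'|\neq0$. So we can take $\delta=1/(KL)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{super}]
Fix $j\in\{1,\dots,i\}$ and let
$$U_j=\{a\in(0,1):\ \varphi_a\hbox{ has at least $j$ critical points}\},
\qquad a_*=\inf U_j .$$
The set $U_j$ is non-empty by Proposition \ref{near1}. It is open because
$\varphi_a'$ changes sign at each critical point (Lemma \ref{crit}) and depends
continuously on $a$. Hence $a_*\in[0,1)$ and $a_*\notin U_j$. Choose
$a^\nu\in U_j$ tending to $a_*$, and critical points
$\tau_1^\nu<\dots<\tau_j^\nu$ of $\varphi_{a^\nu}$. Along a subsequence each
$\tau_r^\nu$ converges to a limit $\tau_r$, and Lemma \ref{gap} gives
$$0<\tau_1<\dots<\tau_j\leq1 .$$

We claim that $a_*>0$. Take $b<1$ with $C_0(1-b)\leq1/2$. If $a_*=0$, then
$\varphi_{a^\nu}<1/2$ on $[0,b]$ for large $\nu$. The derivative bound of Lemma
\ref{bound} then gives $\varphi_{a^\nu}<1$ on $[0,\tau_j^\nu]$, which
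contradicts (\ref{one}).

By Lemma \ref{IVP}, every $\tau_r<1$ is a critical point of $\varphi_{a_*}$.
Since $a_*\in(0,1)\setminus U_j$, this forces $\tau_j=1$, and $\varphi_{a_*}$
has exactly $j-1$ critical points. On $[0,\tau_j^\nu]$ we have
$\varphi_{a^\nu}>0$ and $|\varphi_{a^\nu}'|\leq C_0$. As $\tau_j^\nu\to1$, in
the limit $\varphi_{a_*}\geq0$ and $|\varphi_{a_*}'|\leq C_0$ on all of $[0,1)$.
By Lemma \ref{end}, $\varphi_{a_*}$ is a smooth positive solution of (\ref{ODE})
on $[0,1]$.

Thus for each $j=1,\dots,i$ equation (\ref{ODE}) has a smooth positive solution
on $[0,1]$ with exactly $j-1$ critical points. These solutions are non-constant
and pairwise distinct. Since $\rho$ is onto $[0,1]$, their compositions with
$\rho$ are $i$ distinct non-constant solutions of (\ref{PDE}), all constant
along $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, {\it \'Equations diff\'erentielles non lin\'eaires et
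probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl.
{\bf 55} (1976), 269--296.

\bibitem{BJP} A. Betancourt de la Parra, J. Julio-Batalla, J. Petean, {\it Global
bifurcation techniques for Yamabe type equations on Riemannian manifolds},
Nonlinear Anal. {\bf 202} (2021), 112140; arXiv:1905.09305.

\bibitem{Veron} M.-F. Bidaut-V\'eron, L. V\'eron, {\it Nonlinear elliptic
equations on compact Riemannian manifolds and asymptotics of Emden equations},
Invent. Math. {\bf 106} (1991), 489--539.

\bibitem{BCN} A. Boscaggin, F. Colasuonno, B. Noris, {\it Multiple positive
solutions for a class of $p$-Laplacian Neumann problems without growth
conditions}, arXiv:1703.05727.

\bibitem{BCN2} A. Boscaggin, F. Colasuonno, B. Noris, {\it A priori bounds and
multiplicity of positive solutions for $p$-Laplacian Neumann problems with
sub-critical growth}, arXiv:1802.07110.

\bibitem{CK} A. Castro, A. Kurepa, {\it Infinitely many radially symmetric
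solutions to a superlinear Dirichlet problem in a ball}, Proc. Amer. Math. Soc.
{\bf 101} (1987), 57--64.

\bibitem{FP} J. C. Fern\'andez, J. Petean, {\it Low energy nodal solutions to the
Yamabe equation}, arXiv:1807.06114.

\bibitem{HP} G. Henry, J. Petean, {\it Isoparametric hypersurfaces and metrics of
constant scalar curvature}, Asian J. Math. {\bf 18} (2014), 53--67;
arXiv:1103.0314.

\bibitem{HP2} G. Henry, J. Petean, {\it Interface foliation near a minimal
isoparametric hypersurface for the Allen--Cahn equation}, arXiv:2609.05715.

\bibitem{Jin} Q. Jin, Y. Y. Li, H. Xu, {\it Symmetry and asymmetry: the method of
moving spheres}, Adv. Differential Equations {\bf 13} (2008), 601--640.

\bibitem{Kobayashi} O. Kobayashi, {\it Scalar curvature of a metric with unit
volume}, Math. Ann. {\bf 279} (1987), 253--265.

\bibitem{LNZ} Y. Li, Q. Niu, W. Zhou, {\it The $\lambda>0$ case for
$\Delta u=\lambda-ce^u$ type equation on high dimensional spheres},
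arXiv:2610.28520.

\bibitem{Munzner} H. F. M\"unzner, {\it Isoparametrische Hyperfl\"achen in
Sph\"aren}, Math. Ann. {\bf 251} (1980), 57--71.

\bibitem{Munzner2} H. F. M\"unzner, {\it Isoparametrische Hyperfl\"achen in
Sph\"aren II}, Math. Ann. {\bf 256} (1981), 215--232.

\bibitem{Petean} J. Petean, {\it Metrics of constant scalar curvature conformal
to Riemannian products}, Proc. Amer. Math. Soc. {\bf 138} (2010), 2897--2905;
arXiv:0812.4328.

\bibitem{Pohozaev} S. I. Pohozaev, {\it Eigenfunctions of the equation
$\Delta u+\lambda f(u)=0$}, Soviet Math. Dokl. {\bf 6} (1965), 1408--1411.

\bibitem{Schoen} R. Schoen, {\it Conformal deformation of a Riemannian metric to
constant scalar curvature}, J. Differential Geom. {\bf 20} (1984), 479--495.

\bibitem{Schoen2} R. Schoen, {\it Variational theory for the total scalar
curvature functional for Riemannian metrics and related topics}, Lecture Notes
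in Math. {\bf 1365}, Springer, 1989, 120--154.

\bibitem{Szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc., 1975.

\bibitem{Trudinger} N. Trudinger, {\it Remarks concerning the conformal
deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm.
Sup. Pisa {\bf 22} (1968), 265--274.

\bibitem{Yamabe} H. Yamabe, {\it On a deformation of Riemannian structures on
compact manifolds}, Osaka Math. J. {\bf 12} (1960), 21--37.

\end{thebibliography}
\end{document}
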